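\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opint}[1]{\left]#1\right[}
\newcommand{\lint}[1]{\left[#1\right[}
\title{\bf Decomposition of arbitrary uninorms by means of additive generators with bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uninorm with continuous underlying functions is an ordinal sum of additively generated operations. We show that this description holds for every uninorm, and hence for every t-norm, up to a bounded number of factors. The unit interval splits into a chain of layers, each with an explicit generator. The generator of the strongest layer present determines the value of any tuple to within an absolute constant number of copies of its strongest input. The constant depends neither on the uninorm nor on the number of inputs. Consequently, each threshold of the $k$-ary form of any commutative, associative, non-decreasing operation is decided by an additive test, with a margin of a constant number of inputs. On $n$ input values the test becomes exact once the multiplicities are fixed modulo $n+1$, and the modulus must grow linearly with $n$.

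{\bf Keywords:} uninorm, t-norm, additive generator, ordinal sum, totally ordered monoid
\end{abstract}

\section{Introduction}

The theory of associative aggregation rests on two constructions, the additive generator and the ordinal sum. Together they describe all continuous t-norms \cite{MS,Ling,KMP}. Mesiarov\'a-Zem\'ankov\'a \cite{MZ} proved that they also describe all uninorms with continuous underlying t-norm and t-conorm. The structure of the whole class of uninorms remains a recognized problem \cite{ZSM}, and the literature proceeds through special classes (see \cite{survey}). Beyond continuity there are results on group-like uninorms \cite{Jenei}, on left-continuous t-norms built by real coextensions \cite{Vet}, and on finite ordered monoids \cite{PV,Jenei2}. Recently Draisma, Metcalfe and Santschi \cite{DMS} gave a recursive description of the compatible preorders on finitely generated commutative monoids.

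An exact additive generator need not exist. This goes back to Kraft, Pratt and Seidenberg \cite{KPS}; for monoids see \cite{EKMMW}. Our aim is to show that the failure is uniformly bounded. In Section 2 we prove that on finitely many input values an exact generator exists on each residue class of multiplicities (Theorem \ref{thres}). In Section 3 we prove the main result, the decomposition of an arbitrary uninorm with an absolute error bound (Theorem \ref{thmain}). We then extend the bound to operations without a neutral element and to arbitrarily short intervals of inputs (Theorem \ref{thmean}).

Where powers never stabilize, the generator comes from the classical argument of H\"older (see \cite{Cli,Fuchs}), and we claim no novelty for that part. The difficulty lies in the nilpotent case. If the powers of the strongest input stabilize after $N$ steps, H\"older's limit is not available. Combining the inputs two at a time then loses a bounded number of factors in each of about $\log N$ rounds. Proposition \ref{procore} removes this dependence on $N$. It resembles the theorem of Kalton and Roberts \cite{KR} on nearly additive set functions, which we do not use.

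We now fix the notation. An \emph{ordered monoid} is a commutative monoid with a total order such that $x\le y$ implies $xz\le yz$. A \emph{uninorm} \cite{YR} is an operation $U$ which makes $[0,1]$ an ordered monoid. Its neutral element is denoted by $e$. We allow $e=1$ (t-norms) and $e=0$ (t-conorms). The restrictions of $U$ to $[0,e]^2$ and $[e,1]^2$ are its \emph{underlying functions}. We write $xy$ for $U(x,y)$ and put $x^0=e$. An \emph{upper set} contains with each element all greater ones; an example is $\{x\mid x>t\}$. Finally, $\N=\{0,1,2,\ldots\}$.

\section{Notes on exact additive generators}

The following folklore example shows why no short list of formulas can cover all uninorms.

\begin{example}\label{exwild}
Let $\varphi\colon[0,1]^2\to[0,1]$ be any symmetric non-decreasing function. Put $T(x,y)=\min(x,y)$ if $\max(x,y)=1$, put $T(x,y)=\frac14\varphi(2x-1,2y-1)$ on $\lint{\frac12,1}^2$, and put $T(x,y)=0$ otherwise. Every product of three elements below $1$ is $0$, so $T$ is a t-norm.
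\end{example}

Additivity reappears when inputs are repeated. Fix a uninorm and values $a_1,\ldots,a_n\in[0,1]$. For $u\in\N^n$ write $a^u=a_1^{u_1}\cdots a_n^{u_n}$. The rounding in the next proof is of the kind used for the Brian\c{c}on--Skoda theorem on monomial ideals.

\begin{lemma}\label{lemwalk}
Let $p_i,q_i\in\N^n$ satisfy $a^{q_i}\le a^{p_i}$ for $i=1,\ldots,m$. If $\sum\lambda_i(p_i-q_i)=0$ for some positive integers $\lambda_i$, then $\prod a^{p_i}=\prod a^{q_i}$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ put $\varepsilon_i=\lceil s\lambda_i\rceil-s\lambda_i\in\lint{0,1}$ and
$$z(s)=\sum q_i+\sum\lceil s\lambda_i\rceil(p_i-q_i)=\sum\big((1-\varepsilon_i)q_i+\varepsilon_ip_i\big).$$
The first expression is integral and the second is non-negative, so $z$ is a left-continuous step function with values in $\N^n$. Let $s<1$ and $J=\{i\mid\varepsilon_i=0\}$. Then $z(s)=v+\sum_{i\in J}q_i$ with $v\in\N^n$, and $z(s+)=v+\sum_{i\in J}p_i$. Thus $a^{z(s)}$ is non-decreasing in $s$. The claim follows, because $z(0)=z(1)=\sum q_i$ and $z(0+)=\sum p_i$.
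\end{proof}

\begin{theorem}\label{thres}
Let $U$ be a uninorm, let $a_1,\ldots,a_n\in[0,1]$, and let $I\subseteq[0,1]$ be an upper set. For every integer $m\ge n+1$ and every $r\in\N^n$ the sets
$$X=\{u\in r+m\N^n\mid a^u\in I\},\qquad Y=\{u\in r+m\N^n\mid a^u\notin I\}$$
have disjoint convex hulls. In particular, for each $k$ there are $w_1,\ldots,w_n,\theta\in\R$ such that, for all $u\in r+m\N^n$ with $\sum u_i\le k$,
$$a^u\in I\iff w_1u_1+\cdots+w_nu_n>\theta .$$
\end{theorem}

\begin{proof}
Suppose that the hulls meet. By Carath\'eodory's theorem, $0$ is a positive rational combination of at most $n+1$ vectors from $X-Y$. Repeating one of them and clearing denominators, we get $\sum_{i=1}^m\lambda_i(p_i-q_i)=0$ with positive integers $\lambda_i$, where $r+mp_i\in X$ and $r+mq_i\in Y$. Necessarily $a^{q_i}<a^{p_i}$. Moreover,
$$a^r\prod a^{p_i}\ge a^r(\min_i a^{p_i})^m\in I,\qquad a^r\prod a^{q_i}\le a^r(\max_i a^{q_i})^m\notin I.$$
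This contradicts Lemma \ref{lemwalk}. The last claim is the strict separation of two disjoint polytopes.
\end{proof}

To see that a modulus is needed, we borrow a notion from threshold logic (see \cite{TZ}). A subset $X$ of a free commutative monoid is \emph{$2$-asummable} if $x+x'=y+y'$ never holds with $x,x'\in X$ and $y,y'\notin X$.

\begin{lemma}\label{lemsyn}
Let $X$ be $2$-asummable. Put $u\preceq v$ if $u+w\in X$ implies $v+w\in X$ for all $w$. Then $\preceq$ is a total preorder, the quotient $M(X)$ is an ordered monoid, and $X$ is the preimage of an upper set of $M(X)$.
\end{lemma}

\begin{proof}
If $u,v$ were incomparable, there would be $w,w'$ with $u+w,v+w'\in X$ and $v+w,u+w'\notin X$, which is excluded. The other claims follow directly from the definition.
\end{proof}

\begin{example}\label{exsharp}
For every $m\ge1$ the conclusion of Theorem \ref{thres} fails for some t-norm with $n=4m+2$. Put $p=2m+1$ and let $P\subseteq\N^p\times\N^p$ consist of the points $(u,v)$ with
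$$v_1=m,\qquad \sum u_j=pm,\qquad u_j-u_1=p(v_j-v_1)\quad(j=2,\ldots,p).$$
The function $\ell_0=(2p+1)m-u_1-\sum u_j-\sum v_j$ vanishes on $P$. Write the above equations as $\ell_1=\cdots=\ell_{p+1}=0$ and put $\ell=(\ell_0,\ldots,\ell_{p+1})$. Let $X$ consist of the points of $\N^{2p}$ at which $\ell$ is lexicographically positive, together with the points of $P$ at which $p\nmid u_1$. Owing to $\ell_0$, the set $X$ is finite and closed under decreasing a coordinate.

Suppose $x+x'=y+y'$ with $x,x'\in X$ and $y,y'\notin X$. Applying $\ell$ shows that all four points lie in $P$. On $P$ all $u_j$ have the same residue modulo $p$, and this residue is at most $m$ because $\sum u_j=pm$. Thus the residues of $x$ and $x'$ add up to a number between $2$ and $p-1$, while those of $y$ and $y'$ are $0$. This is impossible, so $X$ is $2$-asummable.

Hence $M(X)$ is a finite ordered monoid whose neutral element is the greatest one. Place it in $[0,1]$ with least element $0$ and greatest element $1$. Define $T(x,y)$ for $x,y<1$ by rounding both arguments down to $M(X)$ and multiplying there, and put $T=\min$ otherwise. This is a t-norm, and $X=\{z\mid a^z>0\}$, where the $a_i$ are the images of the unit vectors.

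Let $\mathbf e_j$ be the unit vectors of $\N^p$ and $\mathbf 1$ their sum. The point $m(\mathbf1,\mathbf1)$ belongs to $X$. It is the mean of the points $m(p\mathbf e_1,\mathbf e_1)$ and $m(p\mathbf e_j,\mathbf1+\mathbf e_j)$, $j=2,\ldots,p$, and none of these belongs to $X$.
\end{example}

Thus a generator valid for all multiplicities must be allowed an error. We show next that an error independent of $n$ suffices.

\section{Uninorms with arbitrary underlying functions}

The key estimate is stated in additive notation. From now on $\kappa=12500$. We have not tried to optimize this constant.

\begin{proposition}\label{procore}
Let $(S,+,0)$ be an ordered monoid with least element $0$ and greatest element $t\ne0$. Let $n(x)$ be the least $n$ with $nx=t$, or $\infty$ if there is none. Let $a\in S$ with $N=n(a)<\infty$, let $x_1,\ldots,x_k\le a$, and put $\sigma=\sum_iN/n(x_i)$. Then
$$ia\le x_1+\cdots+x_k\le ja$$
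for all $i,j\in\N$ with $i\le\sigma-\kappa$ and $j\ge\sigma+\kappa$, respectively.
\end{proposition}

The proof is given in the Appendix. We now define the summands of the decomposition of a uninorm $U$.

\begin{definition}
For $x<e$ and $y\ne e$ we write $y\lesssim x$ if for some $n\ge1$ either $x^n\le y<e$, or $y>e$ and $x^ny\le e$. For $x>e$ all inequalities between elements are reversed.
\end{definition}

\begin{lemma}\label{lemlayer}
The relation $\lesssim$ is a total preorder on $[0,1]\setminus\{e\}$. For a class $L$ of this preorder and $x\in L$, the sets $I_L=\{e\}\cup\{y\mid y\lesssim x\}$ and $J_L=I_L\setminus L$ are intervals closed under $U$.
\end{lemma}

\begin{proof}
Any two elements are comparable with $n=1$. Let $z\lesssim y\lesssim x$, with exponents $m$ and $n$ respectively. By duality assume $x<e$. If $y<e$, then $x^{nm}\le y^m$, which gives $z\lesssim x$. If $y,z>e$, then $x^{nm}z\le(x^ny)^m\le e$. If $z<e<y$, then $x^{nm}\le x^{nm}y^mz\le z$. This proves transitivity.

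An element between $e$ and $x$ is $\lesssim x$, so $I_L$ and $J_L$ are intervals. They are closed under $U$, since $x^2$ lies in the class of $x$, and $xy$ lies between $x^2$ and $y^2$.
\end{proof}

We call the classes \emph{layers}, and we call the elements of $J_L$ \emph{weaker} than those of $L$. A layer is either an Archimedean class of one underlying function, or it is \emph{two-sided}, that is, the union of one such class on each side of $e$. A layer is \emph{nilpotent} if it contains an idempotent.

Let $t<e$ be an idempotent in $L$. Then $t=\min I_L$ and $ty\le e$ for all $y\in I_L$. If $L$ contained some $b>e$, we would have $tb^m=e$ for some $m$, and so $t=t\cdot tb^m=tb^m=e$. Thus a nilpotent layer lies on one side of $e$, and each $x\in L$ has a least exponent $n(x)$ with $x^{n(x)}=t$. We define its \emph{generator} $f_L\colon I_L\to\R$ by
$$f_L(x)=\frac{\operatorname{sign}(x-e)}{n(x)}\quad(x\in L),\qquad f_L(x)=0\quad(x\in J_L).$$
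For the other layers the generator is given by H\"older's argument.

\begin{lemma}\label{lemhol}
If $L$ is not nilpotent, there is a non-decreasing homomorphism $f_L\colon I_L\to(\R,+)$ which vanishes exactly on $J_L$. If $L$ is two-sided, its range is $\R$ or an infinite cyclic group.
\end{lemma}

\begin{proof}
By duality let $a\in L$, $a<e$. The powers of $a$ decrease strictly. Pass to the ordered monoid of fractions $y/a^j$ with $y\in I_L$, where $y/a^j\le z/a^l$ means that $ya^{l+r}\le za^{j+r}$ for some $r$. There the integer powers of $a$ decrease strictly, and every $y\in I_L$ lies between two of them. The function $\nu(y)=\max\{j\in\mathbb Z\mid y\le a^j\}$ satisfies $0\le\nu(yz)-\nu(y)-\nu(z)\le2$. Hence $f_L(y)=-\lim\nu(y^n)/n$ exists and is a non-decreasing homomorphism with $f_L(a)=-1$.

If $y\in L$, then $a\lesssim y$ gives $f_L(y)\neq0$. If $y\in J_L$, then $a<y^n$ and $ay^n<e$ for all $n$, so $f_L(y)=0$. Finally, a subsemigroup of $\R$ with elements of both signs is a cyclic group or is dense, and a monotone function on an interval whose range is dense in $\R$ is onto.
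\end{proof}

Every tuple other than $(e,\ldots,e)$ meets a strongest layer $L$, and all its entries then lie in $I_L$. The following theorem therefore covers all tuples.

\begin{theorem}\label{thmain}
Let $U$ be an arbitrary uninorm, $L$ one of its layers, and $x_1,\ldots,x_k\in I_L$. Let $a\in L$ satisfy $a<e$ and $a\le x_1,\ldots,x_k$, and put
$$\sigma=\frac{f_L(x_1)+\cdots+f_L(x_k)}{f_L(a)}.$$
Then
$$a^j\le U(x_1,\ldots,x_k)\le a^i$$
for all $j,i\in\N$ with $j\ge\sigma+\kappa$ and $i\le\sigma-\kappa-1$, respectively. The dual statement holds for $a>e$. If $L$ is not nilpotent, then moreover $f_L(U(x_1,\ldots,x_k))=f_L(x_1)+\cdots+f_L(x_k)$.
\end{theorem}

\begin{proof}
If $L$ is not nilpotent, all claims follow from Lemma \ref{lemhol}. Let $L$ be nilpotent with idempotent $t<e$. Let $y$ be the product of the inputs which are at most $e$, and $z$ the product of the others. The latter inputs lie in $J_L$. Hence they contribute nothing to $\sigma$, and $z\ge e$, $az<e$. Apply Proposition \ref{procore} to $[t,e]$ with the reversed order. It gives $a^j\le y$ and $y\le a^{i+1}$. Thus $a^j\le yz$ and $yz\le a^i(az)\le a^i$.
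\end{proof}

\begin{remark}
Weaker inputs do not enter $\sigma$, which is the rule of an ordinal sum. If the underlying functions are continuous, this rule is exact. Indeed, let $x\in L$, $x<e$ and $y\in J_L$. For $y\le e$ we have $xy=x$ by the structure of continuous t-norms. Let $y>e$. If $x$ is idempotent, then $x\le xy=x(xy)\le x$. Otherwise, for each $x'$ slightly above $x$ we can write $x=x'w$ with $w\in L$, $w<e$, and then $x\le xy=x'(wy)\le x'$. So again $xy=x$. Further, both halves of a two-sided layer are strict summands, on each of which $f_L$ is a multiple of the additive generator. These layers yield the representable summands of \cite{MZ}.
\end{remark}

Theorem \ref{thmain} measures inputs by their distance from $e$. The next result needs no neutral element and applies to any interval of inputs, including one on which $f_L$ is constant.

\begin{theorem}\label{thmean}
Let $V$ be a commutative, associative, non-decreasing operation on $[0,1]$, written as a product. Let $a<b$, $k\ge1$, and let $I$ be an upper set with $a^k\notin I$, $b^k\in I$. Let $N$ be least with $a^{k-N}b^N\in I$, and put $C=2\kappa+3$. Then there is a non-decreasing $f\colon[a,b]\to[0,1]$ with $f(a)=0$, $f(b)=1$ such that for all $x_1,\ldots,x_k\in[a,b]$
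$$\sum f(x_i)\ge N+C\ \Longrightarrow\ x_1\cdots x_k\in I,\qquad
\sum f(x_i)\le N-C\ \Longrightarrow\ x_1\cdots x_k\notin I.$$
\end{theorem}

\begin{proof}
Call $x\in[a,b]$ \emph{high} if $x^k\in I$, and \emph{low} otherwise. Put $N'=k-N+1$ and
$$f(x)=\begin{cases}N/\min\{n\mid x^na^{k-n}\in I\}&\text{if $x$ is high,}\\
1-N'/\min\{n\mid x^nb^{k-n}\notin I\}&\text{if $x$ is low.}\end{cases}$$
The first expression is at least $N/k$ and the second at most $(N-1)/k$. So $f$ is non-decreasing, $f(a)=0$ and $f(b)=1$. A \emph{word} is a finite multiset of elements of $[a,b]$. We write $|w|$ for its length, $[w]$ for its product and $f(w)$ for the sum of $f$ over its letters.

\emph{Step 1.} There are no words of length $k$ with $xx'=yy'$ as multisets, $[x],[x']\in I$ and $[y],[y']\notin I$. Otherwise write $x=pq$, $x'=rs$, $y=pr$, $y'=qs$, where $|q|=|r|>0$. If $[q]\le[r]$ then $[x]\le[y]$, and if $[r]\le[q]$ then $[x']\le[y']$. Both are impossible.

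\emph{Step 2.} Among the words of high letters let $X$ consist of those $w$ with $|w|\ge k$, and of the shorter ones with $[wa^{k-|w|}]\in I$. Every word of $k$ high letters has its product in $I$. Suppose $xx'=yy'$ with $x,x'\in X$ and $y,y'\notin X$. Then $|x|+|x'|<2k$. If, say, $|x|>k$, move letters from $x$ to $x'$ until $|x|=k$; both words stay in $X$. Filling all four words with $a$ up to length $k$ contradicts Step 1. So $X$ is $2$-asummable.

In $M(X)$ the empty word is the least element, $X$ forms the greatest one, and every letter is at most $b$. Proposition \ref{procore} applies to $M(X)$, with $b$ in the role of $a$. It also applies to the dual monoid, built from the low letters, the complement of $I$ and the function $1-f$, with $N'$ in the role of $N$. For $|w|=k$ the condition $f(w)\ge N+\kappa$ is equivalent to $k-f(w)\le N'-1-\kappa$. The lower bound in the first monoid and the upper bound in the second therefore give:
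\begin{quote}
$(*)$ Let $|w|=k$ and $f(w)\ge N+\kappa$. If $w$ consists of high letters and copies of $a$, or of low letters and copies of $b$, then $[w]\in I$.
\end{quote}

\emph{Step 3.} Let $|w|=k$ and $f(w)\ge N+2\kappa+2$. Let $h$ be the high part of $w$ and $l=|h|$. If $l=0$, or if $f(h)\ge N+\kappa$, then $(*)$ and monotonicity give $[w]\in I$. Otherwise put $j=\max(0,\lfloor f(h)\rfloor-\kappa-1)$, so that $j\le\min(l,N-1)$. We claim that $[h]\ge a^{l-j}b^j$.

If not, then $j>0$. Put $i=\min(N-1-j,k-l)$ and $v=hb^ia^{k-l-i}$. Then $[v]\le a^{k-i-j}b^{i+j}\notin I$. But either $v$ consists of $k$ high letters, or $f(v)=f(h)+N-1-j\ge N+\kappa$. In both cases $[v]\in I$, a contradiction.

Replacing $h$ by $a^{l-j}b^j$ thus does not increase $[w]$, and it lowers $f(w)$ by at most $\kappa+2$. By $(*)$ we get $[w]\in I$. The dual argument shows that $k-f(w)\ge N'+2\kappa+2$, that is, $f(w)\le N-C$, implies $[w]\notin I$.
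\end{proof}

\section{Conclusions}

Ordinal sums and additive generators describe every uninorm up to an absolutely bounded number of factors. No continuity, cancellation or divisibility is needed. In the language of means, each threshold of a $k$-ary commutative associative aggregation is decided by the mean of the values $f(x_i)\in[0,1]$, outside a margin $C/k$. On $n$ input values the margin disappears on each residue class modulo $n+1$. These results do not classify uninorms up to isomorphism. Example \ref{exsharp} shows that the margin cannot be removed, and Example \ref{exwild} shows that an arbitrary symmetric monotone function can occur inside it. The best value of $\kappa$ remains open.

\section{Appendix}

We prove Proposition \ref{procore} and keep its notation. Let $n(c)<\infty$. Iterating the inequality $y+c\le y$ shows that
\begin{equation}\label{eqabs}
y+c\le y\ \Longrightarrow\ y=t.
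\end{equation}
In particular, the multiples of $c$ increase strictly until they reach $t$. For $y<t$ put $\nu_c(y)=\max\{j\in\N\mid jc\le y\}$. Then
\begin{equation}\label{eqnu}
0\le\nu_c(y+z)-\nu_c(y)-\nu_c(z)\le2\qquad\text{whenever }y+z<t.
\end{equation}
We write $\nu=\nu_a$. The first lemma is a standard stability estimate.

\begin{lemma}\label{lemhyers}
Let $m\ge1$ and let $g\colon\{0,\ldots,m\}\to\R$ satisfy $|g(u+v)-g(u)-g(v)|\le D$ for $u+v\le m$. Then $|g(u)-ug(m)/m|\le3D$ for all $u$.
\end{lemma}

\begin{proof}
Put $h(u)=g(u)-ug(m)/m$, and let $|h|$ attain its maximum $H$ at $u$. Since $h(m)=0$, the number $v=\min(u,m-u)$ satisfies $|h(v)|\ge H-D$. Hence $H\ge|h(2v)|\ge2H-3D$.
\end{proof}

\begin{lemma}\label{lemtwo}
If $z\le3c$ and $0\le u<n(z)<\infty$, then $|\nu_c(uz)-u\,n(c)/n(z)|\le10$.
\end{lemma}

\begin{proof}
We have $n(c)\le3n(z)$. Put $m=n(z)-1$; we may assume $m\ge1$. From $mz<t=mz+3c$ we get $n(c)-4\le\nu_c(mz)\le n(c)-1$. Also $n(c)-3\le m\,n(c)/n(z)\le n(c)$. So the error at $u=m$ is at most $4$. By \eqref{eqnu}, Lemma \ref{lemhyers} applies to $\nu_c(uz)$ with $D=2$.
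\end{proof}

The \emph{rank} $q(x)$ is the least power of two which is at least $n(x)$, and $q(x)=\infty$ if $n(x)=\infty$. The next lemma lets us merge small inputs with a summable error.

\begin{lemma}\label{lemmerge}
Let $q(x)=q(y)=q$ with $2\le q<\infty$. Then $q(x+y)=q/2$. If $q\ge4$, then
$$\left|\frac1{n(x+y)}-\frac1{n(x)}-\frac1{n(y)}\right|\le\frac{176}{q^2}.$$
\end{lemma}

\begin{proof}
Let $x\le y$. The first claim follows from $2x\le x+y\le2y$. Since $\frac q2y<t=\frac q2(2x)$, we have $y<2x$. Put $u=n(x+y)-1\ge q/4$. Apply Lemma \ref{lemtwo} with $c=x$ to $z=y$ and to $z=x+y$. Together with \eqref{eqnu} and $\nu_x(ux)=u$ this gives
$$\left|\frac{u\,n(x)}{n(x+y)}-u-\frac{u\,n(x)}{n(y)}\right|\le22.$$
Divide by $u\,n(x)\ge q^2/8$.
\end{proof}

The following lemma is the main step. If the inputs have $d$ distinguishable sizes, two of them differ by at most a constant times $1/d$ of $a$. Their difference serves as a vernier, which refines the scale $0,a,2a,\ldots$ by a factor of order at least $d$. On the refined scale each of the $d$ sizes causes a bounded error.

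\begin{lemma}\label{lemvernier}
Let $K$ be an integer with $1\le K\le N/10$, and put $s(x)=\nu(Kx)/K$ for $x\le a$. If $k\le K$ and $x_1,\ldots,x_k\le a$, then
$$\Big|\nu(x_1+\cdots+x_k)-\sum s(x_i)\Big|\le65.$$
\end{lemma}

\begin{proof}
Let $s$ take $d$ values on the inputs. Replacing each input by the least input with the same value of $s$ does not increase the sum. Replacing it by the greatest such input does not decrease the sum. Neither changes $\sum s(x_i)$. So we may assume that there are just $d$ distinct inputs.

\emph{Step 1.} There are $b<b'\le a$ and an integer $M$ with $1\le M\le K$ such that
\begin{equation}\label{eqM}
(M-1)b'\le(M-1)b+a,\qquad Mb+a\le Mb',\qquad d\le4M.
\end{equation}
For $d\le4$ take $b=0$, $b'=a$, $M=1$. Let $d\ge5$. The $d$ integers $\nu(Kx_i)$ lie in $[0,K]$. Taking every second one, we find inputs $b<b'$ for which $\Delta=\nu(Kb')-\nu(Kb)$ satisfies $2\le\Delta\le2K/(d-2)$. Then $Kb+a\le Kb'$. Let $M\le K$ be least with $Mb+a\le Mb'$. The first two inequalities of \eqref{eqM} hold. From $Kb+\lfloor K/M\rfloor a\le Kb'$ we get $K/M<\Delta+1\le3K/(d-2)$. Hence $d\le3M+1\le4M$.

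\emph{Step 2.} If $Z\le2Ka$ and $0\le p,r\le3M$, then
\begin{equation}\label{eqcanc}
Z+pb'+rb\le Z+pb+rb'\ \Longrightarrow\ p\le r.
\end{equation}
Indeed, let the inequality hold with $p>r$, and put $W=Z+(p-1)b+rb'$. Then $W+b'\le Z+pb'+rb\le W+b$. Iterating, we get $W+Mb+a\le W+Mb'\le W+Mb$. By \eqref{eqabs}, $W+Mb=t$. But $W+Mb\le9Ka<t$.

\emph{Step 3.} Let $y\le Ka$ and $l=\nu(y)$. We have $la\le y$ and, by \eqref{eqM}, $y+Mb\le la+Mb'$. Let $i\in\{0,\ldots,M-1\}$ be greatest such that the first of the following inequalities holds; then so does the second:
\begin{align}
la+ib'&\le y+ib,\label{eqlow}\\
y+(i+1)b&\le la+(i+1)b'.\label{equp}
\end{align}
Put $\phi(y)=Ml+i$, so that $0\le\phi(y)/M-\nu(y)<1$. We claim that
\begin{equation}\label{eqphi}
|\phi(y+y')-\phi(y)-\phi(y')|\le4\qquad\text{whenever }y+y'\le Ka.
\end{equation}
Let $(l,i)$, $(l',i')$ and $(l'',i'')$ belong to $y$, $y'$ and $y''=y+y'$. Put $\varepsilon=l''-l-l'\in\{0,1,2\}$ and $Z=y''+l''a\le2Ka$. The difference in \eqref{eqphi} is $E=M\varepsilon+i''-i-i'$.

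Add \eqref{eqlow} for $y$ and $y'$, \eqref{equp} for $y''$, and $\varepsilon$ copies of $Mb+a\le Mb'$. The result is the premise of \eqref{eqcanc} with $p=i+i'$ and $r=i''+1+M\varepsilon$. Thus $E\ge-1$.

Next add \eqref{equp} for $y$ and $y'$, \eqref{eqlow} for $y''$, and $\varepsilon$ copies of $(M-1)b'\le(M-1)b+a$. This is the premise of \eqref{eqcanc} with $p=i''+(M-1)\varepsilon$ and $r=i+i'+2$. Thus $E\le2+\varepsilon\le4$.

\emph{Step 4.} By \eqref{eqphi} and Lemma \ref{lemhyers}, $|\phi(ux)-u\phi(Kx)/K|\le12$ for $x\le a$ and $u\le K$. Grouping equal inputs and using \eqref{eqphi} another $d-1$ times, we obtain
$$\Big|\phi(x_1+\cdots+x_k)-\sum\phi(Kx_i)/K\Big|\le16d\le64M.$$
Divide by $M$. Replacing $\phi/M$ by $\nu$ lowers each of the two terms by an amount in $[0,1]$, because $k\le K$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{procore}]
\emph{Merging} two inputs of the same finite rank $q\ge2$ means replacing them by their sum. By Lemma \ref{lemmerge} it preserves $Q=\sum1/q(x_i)$. Note that $\sigma/(2N)\le Q\le\sigma/N$.

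If $\sigma\ge2N$, then $Q\ge1$. Merge as long as possible. Distinct ranks greater than $1$ would give $Q<1$, so an input of rank $1$ appears. The sum is then $t$, and both inequalities hold. Assume from now on that $\sigma<2N$, so that $Q<2$. If $N<10$, there is no admissible $i$, and $ja=t$. So let $N\ge10$ and put $K=\lfloor N/10\rfloor\ge N/20$.

Let $q_0$ be the power of two with $2N\le q_0<4N$. Merge inputs of equal finite rank greater than $q_0$ as long as possible. Each new input $x$ has rank at least $q_0$, so $n(x)>N$ and $x<a$. The merges at a fixed rank $q$ involve disjoint sets of original inputs, and each such set contributes $2/q$ to $Q$. Hence there are at most $q$ of them. By Lemma \ref{lemmerge}, all merges together change $\sigma$ by at most
$$N\sum_{q=2q_0,4q_0,\ldots}q\cdot\frac{176}{q^2}=\frac{176N}{q_0}\le88.$$

Let $R$ be the sum of the remaining inputs of rank greater than $q_0$. Their finite ranks $q_1>\cdots>q_m$ are distinct, so they contribute at most $2N/q_0\le1$ to the new value of $\sigma$. We show that $R<a$. The sum $R_0$ of the inputs of infinite rank has infinite rank. Let $R_l$ arise from $R_{l-1}$ by adding the input $x$ of rank $q_l$. Since $R_l\le2\max(R_{l-1},x)$, induction gives $\frac{q_l}4R_l<t$. Thus $NR\le\frac{q_0}2R<t$, and so $R<a$.

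There are fewer than $2q_0<160K$ inputs of rank at most $q_0$. Each of them satisfies $n(x)\ge N>K$, so $|s(x)-N/n(x)|\le10/K$ by Lemma \ref{lemtwo}. Divide these inputs into at most $160$ groups of at most $K$ elements. By Lemma \ref{lemvernier}, the sum $y$ of a group satisfies $|\nu(y)-\sum N/n(x)|\le75$, where $x$ runs through the group. Let $J$ be the total of the numbers $\nu(y)$ over all groups. Then
$$|J-\sigma|\le160\cdot75+88+1=12089.$$
Adding the inequalities $\nu(y)a\le y\le(\nu(y)+1)a$ and $0\le R\le a$ gives
$$Ja\le x_1+\cdots+x_k\le(J+161)a.$$
Since $12089+161\le\kappa$, the proposition follows.
\end{proof}

\end{document}
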